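\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the exact tails of terminal values of additive martingales in branching stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the terminal value $W$ of the additive martingale in the branching stable process of index $-\alpha$ whose particles beget one child at a time. For $\alpha=1$, Yang determined the logarithmic asymptotics of both tails of $W$. For every $\alpha>0$, we give an asymptotic equivalent of the left tail and show that the right tail has exact order $x^{\alpha}e^{-r^*x}$. We prove that $\Prob(W>x)\sim(1+\alpha)(r^*x)^{\alpha}e^{-r^*x}$ when $\alpha\le 10$, and that the ratio of the two sides oscillates forever when $\alpha$ is an integer larger than $10$. The same statements are obtained for the density.
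\end{abstract}

{\small\textit{2020 Mathematics Subject Classification:} Primary 60J80; 60G44}

\section{Introduction}

Let $(\mathbf Z_n)_{n\ge0}$ be a branching random walk on $\R^d$ issued from one particle at the origin. In each generation, every particle is replaced by children whose relative positions form an independent copy of $\mathbf Z_1$. Dividing $\int e^{-\langle\theta,x\rangle}\mathbf Z_n(\diff x)$ by its mean gives the additive martingale, and Biggins \cite{Big} characterised when its terminal value is non-degenerate. The law of this limit is a fixed point of a smoothing transform. In the heavy-tailed regime, exact equivalents of its right tail are due to Liu \cite{Liu} and Buraczewski \cite{Bur}. For Poissonian reproduction the limit may instead have exponential moments; see Iksanov and Jurek \cite{IJ}.

We consider the following family, taken from Yang \cite{Yang}. Fix $\alpha>0$ and put $\beta=1+\alpha$. Let $\mathbf Z_1$ be a Poisson point process on $\R_+^2$ with intensity $\Gamma(\alpha)^{-1}x^{\alpha-1}\diff t\,\diff x$, and let
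\[
W=\lim_{n\to\infty}W_n,\qquad W_n=\int e^{-t-x}\,\mathbf Z_n(\diff t,\diff x).
\]
Then $\E W=1$, and $W$ is also the terminal value of an additive martingale of a branching stable process in the sense of \cite{BCM}. For integer $\alpha$, the same law arises when $\mathbf Z_1$ has Lebesgue intensity on the orthant $\R_+^{\beta}$ and $\theta=(1,\dots,1)$. By \cite[Lemma 3 and Proposition 5]{Yang}, $W$ has a density $f$, and the explosion point $r^*$ of $\phi(r)=\E e^{rW}$ lies in $(0,\infty)$. For $\alpha=1$, the main theorem of \cite{Yang} computes $\phi$ and $r^*$ and shows that
\[
-\log\Prob(W>x)\sim r^*x\quad(x\to\infty),\qquad -\log\Prob(W<x)\sim\tfrac12(\log x)^2\quad(x\to0+).
\]
Its proof integrates a second-order differential equation which is special to $\alpha=1$. To our knowledge, no finer tail estimates are available, and no such asymptotics are known for $\alpha\neq1$.

Our aim is to remove the logarithms and to let $\alpha$ vary. We take for $f$ its continuous version, which will be shown to exist, and set
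\[
h(x)=\frac{f(x)}{\beta\,(r^*)^{\beta}\,x^{\alpha}e^{-r^*x}}.
\]
Self-similarity suggests that $h(x)\to1$ for every $\alpha$. This turns out to be false.

\begin{theorem}\label{thm:right}
All limits below are taken as $x\to\infty$.

(i) For every $\alpha>0$, we have $0<\liminf h(x)\le\limsup h(x)<\infty$ and
\[
\Prob(W>x)\sim f(x)/r^*=\beta\,h(x)\,(r^*x)^{\alpha}e^{-r^*x}.
\]

(ii) If $0<\alpha\le10$, then $h(x)\to1$.

(iii) If $\alpha\ge11$ is an integer, then $\liminf h(x)<1<\limsup h(x)$.
\end{theorem}

Thus, for the Poisson process on the orthant $\R_+^d$ with $d\geq 2$, the normalised right tail converges if and only if $d\le11$. For non-integer $\alpha>10$ we prove only (i), and in case (iii) we do not determine the shape of the oscillations.

The left tail shows no such transition. Let $\mathbf e$ be a standard exponential variable independent of $W$. The variable $Y=\log(W/\mathbf e)$ has moments of all orders, as we shall see, and we put
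\[
\Lambda(s)=\sum_{0\le j\le\beta}\frac{\E Y^j}{j!}\,\frac{s^{\beta-j}}{\Gamma(\beta-j+1)}.
\]

\begin{theorem}\label{thm:left}
Let $\alpha>0$, and for small $x$ let $s=s(x)$ be the largest solution of $xe^s=\Lambda'(s)$. As $x\to0+$,
\[
\Prob(W<x)\sim\frac{\exp(\Lambda'(s)-\Lambda(s))}{\sqrt{2\pi\Lambda'(s)}},\qquad f(x)\sim e^s\,\Prob(W<x).
\]
\end{theorem}

In the case treated in \cite{Yang}, everything is explicit.

\begin{corollary}\label{cor}
Let $\alpha=1$. As $x\to\infty$, $\Prob(W>x)\sim 2r^*xe^{-r^*x}$ and $f(x)\sim2(r^*)^2xe^{-r^*x}$. As $x\to0+$,
\[
\Prob(W<x)\sim\frac{1}{\sqrt{2\pi\ell}}\exp\Big(-\frac12(\ell+\log\ell)^2+\ell-1\Big),\qquad f(x)\sim\frac{\ell}{x}\,\Prob(W<x),
\]
where $\ell=\gamma-\log x$ and
\[
\gamma=\int_0^\infty\Big(\frac1{\sqrt{2u}}+\frac{\mathbf 1_{\{u<1\}}}{u}-\frac1{\sqrt{2(e^{-u}+u-1)}}\Big)\diff u .
\]
\end{corollary}

Theorem \ref{thm:right} rests on the blow-up analysis of a nonlinear Volterra equation; growth rates for such equations were studied by Roberts and Olmstead \cite{RO}. For (ii), we combine Popov's multiplier method \cite{Pop} with a localised entropy inequality. The latter builds on the dual Lebedev--Milin inequality, which Mun and Rosenzweig \cite{MR} have used for mean-field models on the circle. For (iii), we count cyclic sign changes, as in Mallet-Paret and Smith \cite{MS}. A related phenomenon is known for Emden--Fowler equations: Kozlov \cite{Koz} constructed oscillating blow-up profiles for large orders, and Astashova \cite{Ast} for orders $12$, $13$ and $14$. Here we have to decide the behaviour of one prescribed solution. Theorem \ref{thm:left} uses the classical saddle-point method, in the spirit of Jain and Pruitt \cite{JP}.

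Section \ref{se2} proves the three parts of Theorem \ref{thm:right} in turn, and then Theorem \ref{thm:left} and Corollary \ref{cor}. Section \ref{se3} returns to branching stable processes and extends the left tail estimate to general reproduction laws.

\section{Proofs}\label{se2}

The letters $c,C$ denote positive constants that may change from line to line. The image of $\mathbf Z_1$ under $(t,x)\mapsto t+x$ is Poisson with intensity $\Pi(\diff t)=t^\alpha\diff t/\Gamma(\beta)$. Hence $W$ is infinitely divisible, and $\psi=\log\phi$ satisfies
\begin{equation}\label{eq:basic}
\psi(z)=\int_0^\infty\big(\phi(ze^{-t})-1\big)\Pi(\diff t)=\int_0^\infty(e^{zx}-1)\frac{\kappa(x)}x\,\diff x,\qquad \Re z<r^*,
\end{equation}
where $\kappa(x)=\E[(\log(W/x))_+^\alpha]/\Gamma(\beta)$. We write $\Prob_a$ for the tilted measure $e^{aW}\Prob/\phi(a)$.

\subsection{The order of the right tail}

Put $\Phi(\eps)=\phi(r^*e^{-\eps})$ and $y=\log\Phi$. Then \eqref{eq:basic} reads
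\begin{equation}\label{eq:volterra}
y(\eps)=\frac1{\Gamma(\beta)}\int_\eps^\infty(\eta-\eps)^\alpha(\Phi(\eta)-1)\,\diff\eta,\qquad\eps>0.
\end{equation}
With $\eps=e^{-t}$, define
\[
v(t)=\frac{\eps^\beta\Phi(\eps)}{\Gamma(\beta+1)},\qquad \tilde v(t)=\frac{\eps^\beta(\Phi(\eps)-1)}{\Gamma(\beta+1)},\qquad u=\log v.
\]
Differentiating \eqref{eq:volterra} gives
\begin{equation}\label{eq:delay}
u'=\beta\,(K*\tilde v-1),\qquad K(\tau)=\alpha e^{-\tau}(1-e^{-\tau})^{\alpha-1}\mathbf 1_{\{\tau>0\}}.
\end{equation}
Note that $K$ is a probability density with finite mean.

\begin{lemma}\label{lem:bounds}
The function $\tilde v$ is bounded on $\R$, and $u$ is bounded on $[0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{eq:volterra}, $y(\eps-\delta)\ge y(\eps)+(\Phi(\eps)-1)\delta^\beta/\Gamma(\beta+1)$ for $0<\delta<\eps$. A step of length $\delta=(\Gamma(\beta+1)/(\Phi(\eps)-1))^{1/\beta}$ therefore multiplies $\Phi-1$ by at least $e$. On iterating, the steps shrink by a factor $e^{-1/\beta}$ or less. Since $\Phi$ is finite on $(0,\infty)$, we must have $\eps\le\delta/(1-e^{-1/\beta})$. So $\tilde v$ is bounded, $u$ is Lipschitz, and $u$ is bounded above on $[0,\infty)$.

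Next we show that $\phi(r^*)=\infty$. Suppose not, and let $\phi_n(r)=\E e^{rW_n}$. Then $\phi_n\le\phi$ by Jensen's inequality, and $\log\phi_{n+1}(r)=\int(\phi_n(re^{-t})-1)\Pi(\diff t)$. For $r=r^*e^\delta$ with $0<\delta\le1$, splitting the integral at $t=\delta$ gives
\[
\log\phi_{n+1}(r)\le C+\phi_n(r)\,\delta^\beta/\Gamma(\beta+1),
\]
where $C\ge er^*$ does not depend on $n$ or $\delta$. For small $\delta$, induction yields $\log\phi_n(r)\le C+1$ for all $n$. By Fatou's lemma $\phi(r)<\infty$, a contradiction.

Finally, choose $T$ with $\|\tilde v\|_\infty\int_T^\infty K\le1/4$. If $u(t_0)$ is sufficiently negative, then $v\le1/4$ on $[t_0-T,t_0]$. By \eqref{eq:delay}, $u'(t)\le-\beta/2$ as long as $v\le1/4$ on $[t-T,t]$, hence for all $t\ge t_0$. Then $\tilde v$ and $K*\tilde v$ are integrable on $[t_0,\infty)$. But $\beta K*\tilde v$ is the derivative of $y(e^{-t})$, so this contradicts $\phi(r^*)=\infty$.
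\end{proof}

We record three consequences of Lemma \ref{lem:bounds} and \eqref{eq:delay}. First,
\begin{equation}\label{eq:conseq}
\psi'(r^*-\rho)\asymp\rho^{-1}\quad(\rho\to0+).
\end{equation}
Second, $\int_s^tv=t-s+O(1)$ uniformly in $0\le s\le t$. Third, every sequence $t_k\to\infty$ has a subsequence along which $u(t_k+\cdot)$ converges locally uniformly to a bounded solution on $\R$ of
\begin{equation}\label{eq:limit}
U'=\beta\,K*(e^U-1).
\end{equation}

\begin{lemma}\label{lem:fourier}
For $0<\eps\le1$, $a=r^*e^{-\eps}$ and $\theta\in\R$,
\[
|\phi(a(1+i\theta))|\le C\phi(a)\,(1+|\theta|/\eps)^{-\beta}.
\]
\end{lemma}

\begin{proof}
Let $\Delta(a,b)=\int(1-\cos bx)e^{ax}\kappa(x)x^{-1}\diff x$, which increases with $a$. We first claim that
\begin{equation}\label{eq:seed}
\Delta(a,b)\ge c\qquad\text{whenever }0\le a<r^*\text{ and }b\ge r^*-a.
\end{equation}
All derivatives of $\psi$ are positive and increasing. So \eqref{eq:conseq} gives $\psi''(r^*-\rho)\ge c\rho^{-2}$ and $\psi^{(4)}(r^*-\rho)\le C\rho^{-4}$ for small $\rho$. Since $1-\cos z\ge z^2/2-z^4/24$, a large fixed $B$ satisfies
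\[
\Delta(r^*-Bb,b)\ge cB^{-2}-CB^{-4}>0
\]
for all small $b$, say $b\le b_0$. For $b\ge b_0$, we have $\Delta(a,b)\ge-\log|\phi(ib)|\ge c$ because $W$ has a density. This proves \eqref{eq:seed}.

Fix $\theta>0$ and put $D(\eps)=\Delta(a,a\theta)$, so that $|\phi(a(1+i\theta))|=\Phi(\eps)e^{-D(\eps)}$. Taking real parts in \eqref{eq:basic} gives
\begin{equation}\label{eq:D}
D(\eps)\ge\frac1{\Gamma(\beta)}\int_\eps^\infty(\eta-\eps)^\alpha\Phi(\eta)\big(1-e^{-D(\eta)}\big)\diff\eta.
\end{equation}
Let $l=\log(1+\theta)$ and $l_1=\min(l,1)$. By \eqref{eq:seed}, $D\ge c$ on $(0,l]$. We may assume $\eps\le l_1$, as otherwise $\theta/\eps$ is bounded. We have
\[
\frac1{\Gamma(\beta)}\int_\eps^{l_1}(\eta-\eps)^\alpha\Phi(\eta)\,\diff\eta=\beta\int_\eps^{l_1}\Big(1-\frac\eps\eta\Big)^\alpha v(-\log\eta)\frac{\diff\eta}\eta=\beta\log\frac{l_1}\eps+O(1).
\]
A first use of \eqref{eq:D} now gives $e^{-D(\eta)}\le C(\eta/l_1)^{c}$ on $(0,l_1]$, whence $\int_0^{l_1}\eta^\alpha\Phi e^{-D}\diff\eta\le C$. A second use, which includes the range $1\le\eta\le l$, gives
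\[
D(\eps)\ge\beta\log(l_1/\eps)+c(l-1)_+^\beta-C\ge\beta\log(1+\theta/\eps)-C'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:right} (i)]
Let $\eps=e^{-t}\le1$, $a=r^*e^{-\eps}$ and $x=1/(\eps a)$; note that $x$ increases continuously to infinity with $t$. Let $g_t$ be the density of $W/x$ under $\Prob_a$. By Lemma \ref{lem:fourier}, its Fourier transform is bounded by $C(1+|\xi|)^{-\beta}$, which is integrable. So $f$ has a continuous version, and the $g_t$ are uniformly bounded and equicontinuous. Their means are bounded by \eqref{eq:conseq}. As $t\to\infty$, for fixed $p\ge0$,
\begin{equation}\label{eq:laplace}
\int e^{-pz}g_t(z)\,\diff z=(1+p)^{-\beta}\,\frac{v(t-\log(1+p))}{v(t)}+o(1).
\end{equation}
Since $f(x)=\phi(a)e^{-ax}g_t(1)/x$ and $(r^*-a)x\to1$, we also have
\begin{equation}\label{eq:h}
h(x)\sim e\,\Gamma(\beta)\,v(t)\,g_t(1).
\end{equation}

It remains to bound $g_t(1)$ from below. Let $g$ be a uniform limit point of $g_t$ as $t\to\infty$. It is the density of an infinitely divisible law on $\R_+$ with finite mean. By \eqref{eq:laplace}, its Laplace transform is at least $c(1+p)^{-\beta}$, so this law has no drift and charges $[0,1]$. It has no atom, so the support of its L\'evy measure $\nu$ accumulates at $0$. The identity $zg(z)=\int g(z-w)\,w\,\nu(\diff w)$ holds for all $z$, both sides being continuous. If $g(1)=0$, it forces $g(1-jw)=0$ for all $j\in\mathbb N$ and $w\in\operatorname{supp}\nu$. Then $g=0$ on $[0,1]$, which is impossible. Hence $h\asymp1$ at infinity.

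Finally, $f(x+w)/f(x)=e^{-aw}g_t(1+w/x)/g_t(1)$ tends to $e^{-r^*w}$ and is bounded by $Ce^{-aw}$. Integrating over $w>0$ gives $\Prob(W>x)\sim f(x)/r^*$.
\end{proof}

\subsection{Convergence for $\alpha\le10$}

We shall show that zero is the only bounded solution of \eqref{eq:limit}. Put $\chi(x)=(\sin\pi x)^2/(\pi x)^2$ and
\[
R(x)=\sum_{n\in\mathbb Z}b_n\chi(x-n),\qquad b_0=-\frac72,\quad b_{\pm1}=1,\quad b_n=\frac4{5n^2}\quad(|n|\ge2).
\]
We write $\hat N(\omega)=\int e^{-i\omega t}N(t)\,\diff t$.

\begin{lemma}\label{lem:entropy}
Let $N$ be a bounded measurable function with compact support and $\inf N>-1$. For every $\omega_0>0$,
\[
\int_\R N\log(1+N)\,\diff t\ge\frac1{2\pi}\int_\R R(\omega/\omega_0)\,|\hat N(\omega)|^2\,\diff\omega.
\]
\end{lemma}

\begin{proof}
We first work on the circle with its uniform probability measure. Let $w$ be positive, bounded and bounded away from zero. Let $m=\int w$, $p=w/m$ and $X_n=|\hat p_n|^2\le1$. We claim that
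\begin{equation}\label{eq:circle}
\int(w-1)\log w\ge2m^2X_1+\frac85m^2\sum_{n\ge2}\frac{X_n}{n^2}-\frac72(m-1)^2.
\end{equation}
The Lebedev--Milin inequality (see \cite{OPS}) states that $\log\int e^g\le\sum_{n\ge1}n|\hat g_n|^2$ for real trigonometric polynomials $g$ of mean zero. Insert $\hat g_n=\hat p_n/|n|$, truncated, into $\int p\log p\ge\int pg-\log\int e^g$. This gives $\int p\log p\ge\sum_{n\ge1}X_n/n$. Szeg\H{o}'s argument gives
\[
\int\log p=\int\log\big(p\,|e^{-i\theta}-\hat p_1|^2\big)\le\log\int p\,|e^{-i\theta}-\hat p_1|^2=\log(1-X_1).
\]
Therefore
\[
\int(w-1)\log w\ge(m-1)\log m+m\sum_{n\ge1}\frac{X_n}n-\log(1-X_1).
\]
For $m\le1$ this implies \eqref{eq:circle} term by term. Let $m=1+\mu>1$ and $Z=2m^2-m$. Then $ZX_1+\log(1-X_1)\le Z-1-\log Z$. For $n\ge2$ we use $X_n\le1$ and $\frac85\sum_{n\ge3}n^{-2}<\frac23$. It then suffices to show that
\[
F(\mu):=\tfrac32\mu^2-3\mu+(1+\mu)\log(1+\mu)+\log(1+2\mu)\ge\tfrac25m(\mu-\tfrac14)_++\tfrac23m(\mu-\tfrac78)_+.
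\]
We have $F(0)=F'(0)=0$ and $F''\ge3-3(1+2\mu)^{-2}\ge0$, so $F\ge0$. On $[\frac14,\infty)$, the function $F_1=F-\frac25m(\mu-\frac14)$ satisfies $F_1''\ge0.8$, $F_1(0.4)>0.014$ and $|F_1'(0.4)|<0.03$, so it is positive. On $[\frac78,\infty)$, the function $F_2=F_1-\frac23m(\mu-\frac78)$ satisfies $F_2''\ge0.4$, $F_2(1)>0.2$ and $|F_2'(1)|<0.16$, so it is positive too. This proves \eqref{eq:circle}.

Now let $T=2\pi/\omega_0$ and apply \eqref{eq:circle} to $w=1+N$ on $[t,t+T]$, viewed as a circle. The right side equals $\sum_nb_n|N_n(t)|^2$, where $N_n(t)=T^{-1}\int_0^TN(t+s)e^{-in\omega_0s}\diff s$. Integrate over $t\in\R$. By Plancherel's theorem, $\int|N_n|^2=\frac1{2\pi}\int\chi(\omega/\omega_0-n)|\hat N|^2$, and the lemma follows.
\end{proof}

The kernel $K$ enters through
\[
G_\beta(\omega)=\frac{\beta\hat K(\omega)}{i\omega}=\frac{\Gamma(\beta+1)\Gamma(i\omega)}{\Gamma(\beta+i\omega)}.
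\]

\begin{lemma}\label{lem:freq}
For $1<\beta\le11$ there are $q\ge0$ and $\vartheta\in[0,1)$ such that
\[
\Re\big[(1+iq\omega)G_\beta(\omega)\big]\le\vartheta\,R(\omega/2.2)\qquad\text{for all }\omega\ne0.
\]
\end{lemma}

\begin{proof}
Both sides are even, so let $\omega>0$. The continuous argument of $\Gamma(\beta+i\omega)$ increases with $\beta$. For $\beta\le2$ it follows that $\Re G_\beta\le0$, and we take $q=\vartheta=0$. For $\beta\geq 2$ we take $q=1/2$ and write
\[
(1+i\omega/2)G_\beta=-iM_\beta e^{-iS_\beta},\qquad A_\beta=-M_\beta\sin S_\beta,
\]
where $M_\beta>0$, $S_\beta(0+)=0$, and $A_\beta$ is the real part to be bounded. The phase $S_\beta$ increases with $\beta$. For integers $n\ge3$, with $J_n=\{1,\dots,n-1\}\setminus\{2\}$,
\[
M_n=\frac n\omega\prod_{j\in J_n}\Big(1+\frac{\omega^2}{j^2}\Big)^{-1/2},\qquad S_n=\sum_{j\in J_n}\arctan\frac\omega j.
\]
Each $S_n$ is concave in $\omega$. Each $M_n$ is convex, since $\omega^2M_n''/M_n\ge e_n^2-e_n$ with $e_n=-\omega M_n'/M_n\ge1$. As $S_2\ge0$ and $S_4<\pi$, we may take $\vartheta=0$ for $2\le\beta\le4$. From now on, $4\le\beta\le11$ and $x=\omega/2.2$.

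\smallskip
\emph{Step 1: dependence on $\beta$.} The function $g(z)=z^{-1}-\Re(z+i\omega)^{-1}=\omega^2/(z(z^2+\omega^2))$ is convex on $(0,\infty)$, and
\[
\partial_\beta\log M_\beta=\frac1\beta-\sum_{j\ge0}g(\beta+j)>\frac1\beta-\frac{\omega^2}{2\beta(\beta-1)}.
\]
So $M_\beta$ increases with $\beta$ when $\omega^2\le6$. At a critical point in $\beta$ we have $\omega^2>2(\beta-1)>\beta^2/(\beta-1)$. There, by convexity of $g$, $\partial_\beta^2\log M_\beta\ge g(\beta)-\beta^{-2}>0$. Hence $M_\beta\le\max(M_4,M_{11})$ for every $\omega$. The ratio $M_{11}/M_4$ decreases in $\omega$, and $M_4(3.6)<0.191<M_{11}(3.6)<0.192$. So the maximum equals $M_{11}$ for $\omega\le3.6$.

\smallskip
\emph{Step 2: $\omega\le1$.} Here $S_4\le S_\beta\le S_{11}(1)<2.192$, so $\sin S_\beta\ge0.81\sin S_4$. Thus
\[
-A_\beta\ge0.81M_4\sin S_4=\frac{4.32}{(1+\omega^2)(1+\omega^2/9)}.
\]
On the other hand, $-R(x)\le3.5\chi(x)\le3.5e^{-\pi^2x^2/3}\le3.5e^{-2\omega^2/3}$. Since
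\[
3.5(1+z)(1+z/9)e^{-2z/3}\le3.5(1+z)e^{-z/2}\le7e^{-1/2}<4.25\qquad(z\ge0),
\]
we get $A_\beta<R(x)$, including in the limit $\omega\to0$.

\smallskip
\emph{Step 3: $1\le\omega\le3.6$.} We bound $A_\beta$ separately on three intervals.

(a) Let $\omega=1.5-\delta$ with $0\le\delta\le0.5$. The tangents at $1.5$ give $S_{11}\le\pi-(0.089+1.59\delta)$ and $M_4\ge1.32+1.66\delta$. Also $S_4\ge1.1$. Therefore
\[
-A_\beta\ge0.87\,(0.089+1.59\delta)(1.32+1.66\delta)\ge2.9\,\delta.
\]

(b) On $[1.5,2.4]$ we have $0<S_\beta\le S_{11}<3\pi/2$ and $M_\beta\le M_{11}$. So $A_\beta\le\max(0,A_{11})$.

(c) On $[2.4,3.6]$ we have $A_\beta\le M_{11}$.

We compare these bounds with
\[
P(\omega)=\chi(x-1)+\chi(x+1)+\tfrac15\chi(x-2)-\tfrac72\chi(x)\le R(x).
\]
The following values of these elementary functions are accurate to $10^{-3}$.
\begin{center}\small
\begin{tabular}{c|cccc}
$\omega$&1.0&1.2&1.4&1.5\\\hline
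$-2.9\,\delta$&$-1.450$&$-0.870$&$-0.290$&0\\
$P$&$-1.293$&$-0.636$&$-0.050$&0.202
\end{tabular}

\medskip
\begin{tabular}{c|cccccccccc}
$\omega$&1.5&1.6&1.7&1.8&1.9&2.0&2.1&2.2&2.3&2.4\\\hline
$A_{11}$&$-0.265$&0.174&0.484&0.691&0.817&0.881&0.898&0.881&0.840&0.783\\
$P$&0.202&0.422&0.606&0.754&0.866&0.943&0.986&1&0.988&0.953
\end{tabular}

\medskip
\begin{tabular}{c|ccccccc}
$\omega$&2.4&2.6&2.8&3.0&3.2&3.4&3.6\\\hline
$M_{11}$&0.841&0.649&0.504&0.393&0.308&0.243&0.192\\
$P$&0.953&0.837&0.686&0.533&0.399&0.300&0.236
\end{tabular}
\end{center}
In each column, $P$ exceeds the entry above it by more than $0.04$. To interpolate, recall that a function with second derivative at most $B$ lies below its chord over an interval of length $l$ by at most $Bl^2/8$.

From $\chi(x)=\int_{-1}^1(1-|t|)\cos(2\pi xt)\,\diff t$ we get $|\chi''|\le2\pi^2/3$, and so $|P''|<8$. In (a) and (c) the upper bounds are convex and $l\le0.2$, so the loss is at most $0.04$. In (b), put $\Sigma_p=\sum_{j\in J_{11}\cup\{0\}}|j+i\omega|^{-p}$. Then $|A_{11}''|\le M_{11}(\Sigma_1^2+\Sigma_2)$. This bound decreases in $\omega$, and at $\omega=1.5$ it is at most $2.97\,(2.58^2+1.02)<24$. As $l=0.1$, the loss is again at most $0.04$. For the same reason $P>0$ in (b). Thus $A_\beta<R(x)$ on $[1,3.6]$.

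\smallskip
\emph{Step 4: $\omega\ge3.6$.} Both $\omega^2M_4$ and $\omega^2M_{11}$ decrease here, so $x^2A_\beta\le0.192\,(3.6/2.2)^2<0.52$. Put $\theta=\pi x>5.14$. Partial fractions give
\[
x^2\sum_{n\ne0}\frac{\chi(x-n)}{n^2}=1+\frac{\sin^2\theta}3+\frac{\sin2\theta}\theta-\frac{3\sin^2\theta}{\theta^2}.
\]
Together with $\chi(x-1)+\chi(x+1)\ge2\chi(x)$, this yields
\[
x^2R(x)\ge0.8-0.16\,|\sin2\theta|-0.14\sin^2\theta\ge0.73-\sqrt{0.16^2+0.07^2}>0.55.
\]
So $A_\beta\le\vartheta R(x)$ on $[3.6,\infty)$ for all $\vartheta\in[0.95,1)$. On $[0,3.6]$, the strict inequality $A_\beta<R(x)$ and continuity give the same bound for $\vartheta$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:right} (ii)]
Let $U$ be a bounded solution of \eqref{eq:limit} on $\R$, and let $N=e^U-1$. Put $\bar K(\tau)=\mathbf 1_{\{\tau>0\}}\int_\tau^\infty K$ and $E=U/\beta+\bar K*N$. Then $E$ is bounded and $E'=N$. Take $q,\vartheta$ from Lemma \ref{lem:freq} and set $J=\beta(qK-\bar K)$. Then $\Re\hat J=\Re[(1+iq\omega)G_\beta]$, and
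\[
UN=\Big(\frac\beta2E^2-q(e^U-U-1)\Big)'+N\cdot(J*N).
\]
Integrate over $[-T,T]$ and let $N_T=N\mathbf 1_{[-T,T]}$. We obtain
\[
\int_{-T}^TUN=\frac1{2\pi}\int\Re\hat J\,|\hat N_T|^2\,\diff\omega+\varrho(T).
\]
Here $\varrho(T)$ consists of the boundary terms and of a term bounded by $\|N\|_\infty\sup_{t\le-T}|N(t)|\int\tau|J(\tau)|\diff\tau$. So $\varrho$ is bounded, and $\varrho(T)\to0$ if $U$ vanishes at $\pm\infty$. Lemmas \ref{lem:entropy} and \ref{lem:freq} give
\[
(1-\vartheta)\int_{-T}^TU(e^U-1)\,\diff t\le\varrho(T).
\]
The integrand is nonnegative, hence integrable on $\R$. As $U$ is Lipschitz, it vanishes at $\pm\infty$. Therefore $\varrho(T)\to0$, and $U\equiv0$.

It follows that $v(t)\to1$. By \eqref{eq:laplace} and equicontinuity, $g_t$ converges to the gamma density $z^\alpha e^{-z}/\Gamma(\beta)$. Then \eqref{eq:h} gives $h\to1$.
\end{proof}

\subsection{Oscillation for integer $\alpha\ge11$}

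In this subsection $\beta=n\ge12$ is an integer. With $\partial=-\diff/\diff\eps$, equation \eqref{eq:volterra} implies
\begin{equation}\label{eq:ode}
\partial^ny=e^y-1.
\end{equation}
The function $y_0=\log(n!/\eps^n)$ satisfies $\partial^jy_0=n(j-1)!/\eps^j$ for $j\ge1$, and $u=y-y_0$. Let $\mathcal C$ be the closed set of vectors in $\R^n$ with at most two sign changes, where the coordinates are read cyclically and zeros are ignored. We shall compare $y$ with a solution of \eqref{eq:ode} that does converge to $y_0$.

\begin{lemma}\label{lem:start}
There are $\eps_0>0$ and a solution $\tilde y$ of \eqref{eq:ode} on $(0,\eps_0]$ such that $\tilde y-y_0\to0$ as $\eps\to0$, and such that $(\partial^j(\tilde y-y)(\eps_0))_{0\le j<n}$ is a nonzero element of $\mathcal C$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of $\eps_0$.} Write $\phi(r)=\sum_{k\ge0}a_kr^k$. By \eqref{eq:basic}, $\psi(r)=\sum_{k\ge1}\gamma_kr^k$ with $\gamma_k=a_kk^{-n}$. In particular $\gamma_1=1$, and $a_2=\gamma_2+\frac12$ gives $a_2\le1$. For $r\le n/2$ with $r<r^*$,
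\[
\psi(r)-r\le2^{-n}\phi(r)\le0.1\,e^{\psi(r)-r}.
\]
So $\psi(r)-r$ never reaches $1/8$ in this range. As $\phi(r^*)=\infty$, we get $r^*>n/2$ and $\phi(n/2)\le e^{n/2+1/8}$. Set $\eps_0=\log(2r^*/n)$.

From $\phi=e^\psi$ we have $\gamma_{km}\ge\gamma_k^m/(m!\,(km)^n)$. Iterating along the powers of $m$ gives
\[
\log r^*\le\frac{\log m!}{m-1}+\frac{nm\log m}{(m-1)^2}.
\]
Take $m=4n$ and use $\log m!\le(m+\frac12)\log m-m+1$. We find
\[
\eps_0\le\log8-1+0.293\log(4n)\le\bar\eps:=2.22+(n-12)/40.
\]
In particular $\eta:=\eps_0^n/n!<10^{-4}$.

\smallskip
\emph{Step 2: construction of $\tilde y$.} We seek $\tilde y=y_0+\delta$, where $\partial^n\delta=n!\,\eps^{-n}(e^\delta-1)-1$. Let $\sigma=\eps/\eps_0$ and $H_n=\sum_{j\le n}1/j$. The linearised equation $\partial^n\delta_1=n!\,\eps^{-n}\delta_1-1$ is solved by
\[
\delta_1=\tfrac12\eta\sigma^n\quad(n\text{ odd}),\qquad\delta_1=-\eta\sigma^n(\log\sigma)/H_n\quad(n\text{ even}).
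\]
In both cases $|\delta_1|\le\eta\sigma^{n-1}$ and $|\partial^j\delta_1(\eps_0)|\le\eps_0^{n-j}/(n-j)!$ for $j\le n$. The remainder $\rho=\delta-\delta_1$ must satisfy
\[
\partial^n\rho=n!\,\eps^{-n}\big(e^{\delta_1+\rho}-1-\delta_1\big).
\]
If $|\rho|\le\eta^2\sigma^{n+1}$, the right side is at most $5\eta\sigma$ in modulus, and its $n$-fold integral from $0$ is at most $5\eta^2\sigma^{n+1}/(n+1)$. The resulting map preserves this set of continuous functions. It is a contraction, with constant at most $2/(n+1)$, for the norm $\sup|\rho|/\sigma^{n+1}$. Its fixed point gives $\tilde y$, and
\begin{equation}\label{eq:delta}
|\partial^j\delta(\eps_0)|\le1.01\,\eps_0^{n-j}/(n-j)!,\qquad0\le j\le n.
\end{equation}

\emph{Step 3: signs.} We show that $d_j=\partial^j(y_0+\delta-y)(\eps_0)$ is strictly convex in $j\in\{1,\dots,n\}$. Let $1\le j\le n-2$. The contribution of $y_0$ to $d_{j+2}-2d_{j+1}+d_j$ is
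\[
\frac{n(j-1)!}{\eps_0^{j+2}}\big(j+(j-\eps_0)^2\big)\ge B_j:=\frac{n\,j!}{\eps_0^{j+2}}.
\]
With $r=n/2$, the contribution of $y$ has modulus
\[
\sum_{k\ge2}a_kr^kk^{j-n}(k-1)^2\le r^22^{j-n}+3^{j+2-n}\phi(r).
\]
The contribution of $\delta$ is bounded by means of \eqref{eq:delta}. Divide these three error terms by $B_j$; the quotients increase with $\eps_0$, so we may replace it by $\bar\eps$. Use $z^j/j!\le e^z/5$ for $z\ge4$, and $\binom Nj\le2^N/4$ for $N\ge10$. The three quotients are then at most
\[
\frac{n\,\bar\eps^{\,2}e^{2\bar\eps}}{20\cdot2^n},\qquad\frac{9\,\bar\eps^{\,2}e^{3\bar\eps+n/2+1/8}}{5n\,3^n},\qquad\frac{1.01\,\bar\eps^{\,2}(2\bar\eps)^{n-2}}{n\,(n-2)!}.
\]
For $n=12$ these are less than $0.07$, $0.50$ and $0.35$. Each is multiplied by less than $2/3$ when $n$ increases by one. Their sum is thus below $1$, which proves strict convexity.

Consequently $(d_1,\dots,d_n)$ is nonzero, and its negative entries form an interval, so it belongs to $\mathcal C$. Finally, $d_n=(e^{\tilde y}-e^y)(\eps_0)$ has the same sign as $d_0=(\tilde y-y)(\eps_0)$.
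\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:right} (iii)]
We first show that $u(t)$ does not tend to $0$. Suppose that it does. With $\eps=e^{-t}\le\eps_0$, put $x_j(t)=\eps^j\partial^j(\tilde y-y)(\eps)$. By \eqref{eq:ode},
\begin{equation}\label{eq:cyclic}
x_j'=-jx_j+x_{j+1}\quad(0\le j<n),\qquad x_n=Q(t)\,x_0,
\end{equation}
where $Q=\eps^n(e^{\tilde y}-e^y)/(\tilde y-y)$ is positive, continuous and tends to $n!$. We have $x_0\to0$, hence $x_n\to0$, and then successively $x_{n-1},\dots,x_1\to0$.

The flow of \eqref{eq:cyclic} preserves $\mathcal C$. Indeed, a small Euler step amounts to inserting, between any two cyclic neighbours, a combination of them with positive coefficients, and then deleting the old entries. Neither operation creates sign changes, and $\mathcal C$ is closed. By Lemma \ref{lem:start}, $\mathbf x(t)=(x_0,\dots,x_{n-1})$ therefore stays in $\mathcal C\setminus\{0\}$.

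Choose $t_k\to\infty$ with $|\mathbf x(t_k)|=\sup_{t\ge t_k}|\mathbf x(t)|$. A subsequence of $\mathbf x(t_k+\cdot)/|\mathbf x(t_k)|$ converges to a solution $\xi$ of \eqref{eq:cyclic} with $Q\equiv n!$. This solution is bounded on $[0,\infty)$, and $\xi(0)\in\mathcal C\setminus\{0\}$. Let $\ell_j(w)=\prod_{i=0}^j(w+i)^{-1}$. If
\begin{equation}\label{eq:char}
w(w+1)\cdots(w+n-1)=n!,
\end{equation}
then $\sum_j\ell_j(w)\xi_j(t)$ is a multiple of $e^{wt}$. It must vanish if $\Re w>0$.

One root of \eqref{eq:char} is $w=1$. To find another, for $a\ge0$ let $b(a)>0$ be the unique solution of $\sum_{j<n}\arg(a+ib+j)=2\pi$; it is continuous in $a$. We have
\[
\frac\pi2+\sum_{j=1}^{11}\arctan\frac2j>6.33>2\pi,\qquad\frac1{12!}\prod_{j=0}^{11}|2i+j|<0.92.
\]
The first inequality gives $b(0)<2$. Since $|2i+j|<j+1$ for $j\ge12$, the second shows that the left side of \eqref{eq:char} at $w=ib(0)$ is less than $n!$. Along the curve $a+ib(a)$ this left side is positive and tends to infinity. So \eqref{eq:char} has a root $w$ with $\Re w>0$, $\Im w>0$ and $\sum_{j<n}\arg(w+j)=2\pi$.

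Put $p_j=\ell_j(1)\xi_j(0)$ and $\zeta_j=\ell_j(w)/\ell_j(1)$. We have shown that
\[
\sum_jp_j=0,\qquad\sum_jp_j\zeta_j=0.
\]
With $\zeta_{-1}=\zeta_{n-1}=1$, we have $\zeta_j-\zeta_{j-1}=(1-w)\zeta_j/(j+1)$. So the closed polygon $\zeta_0,\dots,\zeta_{n-1}$ turns clockwise through the angles $\arg(w+j)\in(0,\pi/2)$, whose sum is $2\pi$. It is therefore strictly convex. Since $p\in\mathcal C\setminus\{0\}$, the positive and negative parts of $p$ are carried by disjoint arcs of vertices, and these arcs have disjoint convex hulls. But the two identities say that these parts have the same mass and the same barycentre. This contradiction shows that $u$ does not tend to $0$.

Now suppose that $\limsup h\le1$. Integrating against $e^{rx}$ gives $\limsup v\le1$. Every limit $U$ of translates of $u$ is then nonpositive, hence non-increasing by \eqref{eq:limit}. Since $U$ is bounded, \eqref{eq:limit} forces both limits $U(\pm\infty)$ to be $0$. So $U\equiv0$ and $u\to0$, which we have excluded. The case $\liminf h\ge1$ is ruled out in the same way.
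\end{proof}

\subsection{The left tail}

\begin{proof}[Proof of Theorem \ref{thm:left}]
Let $L(s)=-\psi(-e^s)$. Since $1-e^{-L(s)}=\Prob(s+Y>0)$, equation \eqref{eq:basic} gives
\[
L(s)=\E\big[(s+Y)_+^\beta\big]/\Gamma(\beta+1).
\]
In particular $L(s)\ge cs^\beta$ for large $s$. Thus $W>0$ almost surely, and $\Prob(Y\le-s)=e^{-L(s)}\le e^{-cs^\beta}$. Also $\Prob(Y>s)\le e^{-s}$, so $Y$ has moments of all orders. The binomial expansion on $\{|Y|\le s/2\}$ shows that
\begin{equation}\label{eq:L}
L(s)=\Lambda(s)+o(1),\qquad L'(s)=\Lambda'(s)+o(1),\qquad s\to\infty.
\end{equation}

The function $\kappa$ in \eqref{eq:basic} is non-increasing, and $\kappa(x)\sim c(\log1/x)^\alpha$ as $x\to0+$. The next argument uses only these two properties. Under $\Prob_{-e^s}$, the variable $e^sW$ is infinitely divisible with L\'evy measure $\kappa(ze^{-s})e^{-z}\diff z/z$. Its mean is $\sigma^2:=L'(s)\sim\kappa(e^{-s})$. By dominated convergence, its second and third cumulants are equivalent to $\sigma^2$ and $2\sigma^2$. Hence $(e^sW-\sigma^2)/\sigma$ converges in law to a standard Gaussian. For large $s$, the modulus of its characteristic function is at most
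\[
\exp\Big(-\frac{\kappa(e^{-s})}e\int_0^1\big(1-\cos(\xi z/\sigma)\big)\frac{\diff z}z\Big)\le(1+\xi^2/\sigma^2)^{-c\sigma^2}\le(1+c\xi^2)^{-1}.
\]
By Fourier inversion, its density converges uniformly to the Gaussian density. So the density $p_s$ of $e^sW$ under $\Prob_{-e^s}$ is $O(1/\sigma)$ everywhere, and is equivalent to $(2\pi\sigma^2)^{-1/2}$ at bounded distance from $\sigma^2$. Now
\[
f(x)=e^se^{xe^s-L(s)}p_s(xe^s),\qquad\Prob(W<x)=e^{xe^s-L(s)}\int_0^\infty e^{-z}p_s(xe^s-z)\,\diff z.
\]
Therefore, whenever $s\to\infty$ and $xe^s=L'(s)+o(1)$,
\begin{equation}\label{eq:saddle}
\Prob(W<x)\sim\frac{e^{L'(s)-L(s)}}{\sqrt{2\pi L'(s)}},\qquad f(x)\sim e^s\,\Prob(W<x).
\end{equation}
Together with \eqref{eq:L}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The right tail is given by Theorem \ref{thm:right}. For $\alpha=1$ we have $L''=1-e^{-L}$ and hence, as in \cite{Yang}, $(L')^2=2(e^{-L}+L-1)$. Moreover, $L'(s)-(s+\E Y)=\E(s+Y)_-$ decays faster than any power of $s$. It follows that $\Lambda(s)=\frac12(s+\E Y)^2+1$. Since $L(s)\sim e^s$ as $s\to-\infty$, separating variables gives, when $L(s)\ge1$,
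\[
s=\int_0^{L(s)}\Big(\frac1{\sqrt{2(e^{-u}+u-1)}}-\frac{\mathbf 1_{\{u<1\}}}u\Big)\diff u.
\]
Thus $\E Y=\lim_{s\to\infty}(\sqrt{2L(s)}-s)=\gamma$. In Theorem \ref{thm:left}, the quantity $z=s+\gamma$ solves $z=\ell+\log z$. So $z=\ell+\log\ell+\ell^{-1}\log\ell+o(1/\ell)$, and
\[
\Lambda'(s)-\Lambda(s)=z-\tfrac12z^2-1=\ell-1-\tfrac12(\ell+\log\ell)^2+o(1).\qedhere
\]
\end{proof}

\section{Consequences for branching stable processes}\label{se3}

We recall the setting of \cite{BCM} in the notation of \cite[Section 3]{Yang}. A branching stable process is specified by $\alpha>0$ and a finite measure $\lambda$, of mass $|\lambda|$, on ranked point configurations $\mathbf x=(x_i)$ with $x_1=1$. Each particle begets a litter at relative positions $(ux_i)$ at rate $u^{\alpha-1}\diff u\,\lambda(\diff\mathbf x)$. As in \cite{Yang}, we assume that $\int\sum_ix_i^{-\alpha}\lambda(\diff\mathbf x)=1/\Gamma(\alpha)$ and that, for some $p\in(1,2]$,
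\[
\int_0^\infty u^{\alpha-1}\int\Big(\sum_ie^{-ux_i}\Big)^p\lambda(\diff\mathbf x)\,\diff u<\infty.
\]
By \cite[Proposition 4 and Section 3.3]{Yang}, the terminal values of the additive martingales then all have the law of one variable $V$ of mean one. It is the terminal value for the branching random walk that records birth times and positions. When $\lambda$ is carried by the configuration with a single atom, $V$ has the law of $W$, so Theorems \ref{thm:right} and \ref{thm:left} apply. For the left tail, this restriction is unnecessary.

\begin{proposition}
For every $(\alpha,\lambda)$ as above, \eqref{eq:saddle} holds for $V$ and its density as $x\to0+$, where $L(s)=-\log\E\exp(-e^sV)$ and $s$ is the unique solution of $xe^s=L'(s)$. In particular,
\[
-\log\Prob(V<x)\sim\frac{|\lambda|}{\alpha(1+\alpha)}\Big(\log\frac1x\Big)^{1+\alpha}.
\]
\end{proposition}

\begin{proof}
Decomposing at the first generation shows that $V$ is infinitely divisible without drift. Its L\'evy measure is $\kappa(x)\diff x/x$, where
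\[
\kappa(x)=\int_0^\infty u^{\alpha-1}\int\Prob\Big(\sum_ie^{-ux_i}V_i>x\Big)\lambda(\diff\mathbf x)\,\diff u
\]
and the $V_i$ are independent copies of $V$. This function is non-increasing. Moreover $V>0$ almost surely, since there are infinitely many litters. For a lower bound, keep only the term $i=1$. For an upper bound, apply Markov's inequality for $u>T$ and use $x_i\ge1$. This gives
\[
\frac{|\lambda|}\alpha\,\E\big[(\log(V/x))_+^\alpha\big]\le\kappa(x)\le\frac{|\lambda|}\alpha T^\alpha+\frac1{x\,\Gamma(\alpha)}\int_T^\infty u^{\alpha-1}e^{-u}\diff u.
\]
Taking $T=(1+\delta)\log(1/x)$ with $\delta>0$ arbitrary, we get $\kappa(x)\sim|\lambda|(\log1/x)^\alpha/\alpha$. So the proof of \eqref{eq:saddle} applies. The solution $s$ is unique because $e^{-s}L'(s)$ is the tilted mean of $V$, which decreases from $1$ to $0$. The last claim follows from $L'(s)\sim|\lambda|s^\alpha/\alpha$ and $s\sim\log(1/x)$.
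\end{proof}

\end{document}
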